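\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{conj}[prop]{Conjecture}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{exam}[prop]{Example}
\newtheorem{ques}[prop]{Question}
\newcommand{\BE}{\mathbb E}
\newcommand{\BP}{\mathbb P}
\newcommand{\BN}{\mathbb N}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\CD}{\mathcal D}
\newcommand{\CP}{\mathcal P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\Capa}{\operatorname{Cap}}
\numberwithin{equation}{section}

\begin{document}

\title[Sparse random networks and discrete point processes]{Random Walks on Sparse Random Networks and Discrete Point Processes}
\author{Claude}
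\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact threshold for recurrence of random walks on two-dimensional discrete point processes. A nondecreasing bound $\varphi(n)$ on the truncated second moment of the gaps forces recurrence if and only if $\sum 1/(n\varphi(n))=\infty$. We also show that in dimension $d\geq2$ no moment condition weaker than the second implies the Central Limit Theorem. This proves three conjectures of Berger and Rosenthal.

The transient examples come from a theorem on arbitrary electrical networks. Sample the edges independently, with intensity $\beta$ times their conductance. Once $\beta$ exceeds a universal multiple of the largest resistance to the boundary, the expected Green function of the boundary cluster is at most $C/\beta$ times that of the network. The conductances may be arbitrarily small, and no geometric assumption is made.
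\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
$~$\\

Every random graph has a mean network, in which the conductance between two vertices is the expected number of edges joining them. By the Dirichlet principle, if the mean network is recurrent then so is the random graph (see e.g.\ \cite{Ba1}). The converse direction is much harder. This paper studies it for graphs with long edges, where each vertex has many potential neighbors and only a few actual ones.

Our starting point is the model of Berger and Rosenthal \cite{BR}. Here the walk lives on a stationary subset of $\BZ^d$ and jumps to the closest point in a random coordinate direction. They showed that it is always recurrent for $d=1$ and always transient for $d\geq3$. For $d=2$ they proved recurrence when the tail of the gaps is $O(n^{-2})$, and for $d\geq 2$ they proved a quenched Central Limit Theorem (CLT) when the gaps have $2+\ep$ moments. The first three conjectures at the end of their paper state that transient planar examples exist, that the tail condition is not necessary for recurrence, and that the CLT can fail. See \cite{Ku} for an invariance principle in the finitely dependent case, and \cite{CFG} for recurrence criteria in a related model.

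For independent edges, the basic result is the transience of supercritical percolation clusters in $\BZ^d$, $d\geq3$ \cite{GKZ}. For other approaches, and for wedges, see \cite{BPP} and \cite{ABBP}. On transient transitive graphs, transience of the clusters was proved for $p$ close to $1$ in \cite{Hu}, using \cite{DGRSY}, and for all $p>p_c$ in \cite{DERST}. Easo, Severo and Tassion \cite{EST} showed that $p_c<1$ on every graph whose resistances to infinity are bounded. In these works all edges are kept with the same positive probability.

Less is known when the edge probabilities can be arbitrarily small. Transience of long range percolation was obtained by renormalization for particular classes of kernels, see \cite{Be} and \cite{Ba2}. Hartarsky, Severo and Teixeira \cite{HST} recently showed that a weighted isoperimetric condition gives an infinite cluster. For a finite network on $n$ vertices, Spielman and Srivastava \cite{SS} showed that independent sampling preserves the whole Dirichlet form if one oversamples by a factor $\log n$. This factor is needed to avoid isolated vertices, and it prevents a passage to infinite volume. We remove it for networks with bounded resistances, by allowing small components and estimating the Green function in expectation.

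\subsection{The Model}
$~$\\

A \emph{discrete point process} is a random nonempty set $\CP\subset\BZ^d$ whose law $Q$ is stationary and ergodic under each of the $d$ coordinate shifts. Let $P=Q(\,\cdot\,|\,0\in\CP)$. For a coordinate direction $e$, the \emph{gap} at the origin is $f_e=\min\{k\geq1:ke\in\CP\}$. By Kac's formula, $\BE_P[f_e]=1/Q(0\in\CP)<\infty$.

Let $\Gamma$ be the $2d$-regular graph on $\CP$ in which consecutive points on each axis parallel line are adjacent. We denote by $(X_n)$ the simple random walk on $\Gamma$ started at $0$, and by $P_\CP$ its law given $\CP$. The truncated second moment of the gaps is
\[
 m(n)=\sum_{i=1}^d\BE_P\big[f_{e_i}^2\,;\,f_{e_i}\leq n\big].
\]

A \emph{network} on a countable set $V$ assigns a conductance $c_e\geq0$ to each pair $e=xy$ of distinct vertices, with $\sum_yc_{xy}<\infty$ for all $x$. An integer valued network is a \emph{multigraph}. We write $c(F)=\sum_{e\in F}c_e$ and $|c|=\sum_ec_e$. The set of pairs with exactly one endpoint in $A\subset V$ is $\partial A$, and
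\[
 \CD_c(h)=\sum_{xy}c_{xy}(h(x)-h(y))^2 .
\]

For infinite $V$ and finite $A$, the capacity $\Capa_c(A)$ is the infimum of $\CD_c(h)$ over finitely supported $h$ which equal $1$ on $A$. Then $R_c(x)=1/\Capa_c(\{x\})$ is the resistance from $x$ to infinity. It is finite exactly when the component of $x$ is transient.

For finite $V$ we fix a \emph{ground} vertex $o$ and require $h(o)=0$ instead. If $c$ is connected, its \emph{Green function} $G_c$ is the inverse of the Laplacian restricted to $V\setminus\{o\}$, and $R_c(x)=G_c(x,x)$. Inequalities between Green functions are inequalities between quadratic forms.

\begin{defn}
For a network $a$, let $\Poi(a)$ be the law of the multigraph $\eta$ whose multiplicities $\eta_e$ are independent Poisson variables with means $a_e$.
\end{defn}

The simple graph underlying $\eta$ is independent percolation with edge probabilities $1-e^{-a_e}$. We will study $\Poi(\beta c)$ under the single assumption that $r=\sup_xR_c(x)$ is finite.

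\subsection{Examples}

\begin{exam}[Long range percolation]\label{ex:lrp}
Let $J$ be a symmetric probability measure on the nonidentity elements of a countable group, and let $c_{xy}=J(x^{-1}y)$. Then $r$ is the expected number of visits of the $J$-walk to its starting point. So $r<\infty$ exactly when this walk is transient.
\end{exam}

\begin{exam}[Graphs of large degree]
Let $c$ be a finite $D$-regular graph with all effective resistances at most $A/D$. Then $r\leq A/D$ for every choice of the ground. When $\beta$ is a fixed multiple of $r$, the expected degrees in the sample are bounded in terms of $A$ alone.
\end{exam}

\begin{exam}[Transience alone is not enough]
A spherically symmetric tree with about $n^2$ vertices at level $n$ is transient, but it has $p_c=1$ (see \cite{LP}). Here $r=\infty$, and $\Poi(\beta c)$ has no infinite cluster for any $\beta$.
\end{exam}

\subsection{Main Results}
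$~$\\

(1) \textbf{Recurrence and Transience in Two Dimensions:} The threshold is given by an integral test.

\begin{thm}\label{thm:plane}
Let $\varphi:\BN\to[1,\infty)$ be nondecreasing.
\begin{enumerate}
\item[(a)] If $\sum_n\frac1{n\varphi(n)}=\infty$, then the walk is almost surely recurrent on every discrete point process in $\BZ^2$ with $m(n)=O(\varphi(n))$.
\item[(b)] If $\sum_n\frac1{n\varphi(n)}<\infty$, then there is a discrete point process in $\BZ^2$ with $m(n)=O(\varphi(n))$ on which the walk is almost surely transient. It can be taken to be a factor of an i.i.d.\ field.
\end{enumerate}
\end{thm}

In terms of tails, $P(f_e>n)=O(n^{-2}\log\log n)$ implies recurrence, while $O(n^{-2}(\log\log n)^{1+\ep})$ does not. The first two conjectures of \cite{BR} follow, see Remark \ref{rem:tails}.\\

(2) \textbf{Failure of the Central Limit Theorem:} The third conjecture holds below every second moment condition.

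\begin{thm}\label{thm:clt}
Let $d\geq2$ and let $g:\BN\to[0,\infty)$ satisfy $g(n)=o(n^2)$. There are a discrete point process in $\BZ^d$ with $\BE_P[g(f_e)]<\infty$ for all $e$, and times $T_k\to\infty$, such that
\[
 \lim_{k\to\infty}P_\CP\big(|X_{T_k}|\leq k\sqrt{T_k}\big)=0,\quad P\text{-a.s.}
\]
\end{thm}

(3) \textbf{The Green Function of a Sparse Random Network:} This is our most general result. A sample $\eta$ need not be connected, so we first complete it. Let $c/\eta$ be the network obtained from $c$ by contracting each cluster of $\eta$, keeping parallel edges distinct. Given $\eta$, let $\gamma$ be a spanning tree of $c/\eta$, chosen with probability proportional to $\prod_{e\in\gamma}c_e$.

The multigraph $\eta+\gamma$ is connected, and every edge of $\gamma$ is a bridge in it. Hence, if $\CC$ is the cluster of $o$ in $\eta$,
\begin{equation}\label{eq:dangling}
\begin{gathered}
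 G_{\eta+\gamma}\text{ restricted to }\CC\text{ is the Green function of }\CC,\\
 R_{\eta+\gamma}(x)\geq1\quad\text{for all }x\notin\CC .
\end{gathered}
\end{equation}

\begin{thm}\label{thm:finite}
There is a universal constant $C_0$ with the following property. Let $c$ be a finite connected network, $r=\max_xR_c(x)$, $\beta\geq C_0r$ and $\eta\sim\Poi(\beta c)$. Then
\[
 \BE\big[G_{\eta+\gamma}\big]\leq\frac{C_0}{\beta}\,G_c .
\]
\end{thm}

\begin{thm}\label{thm:infinite}
Let $c$ be an infinite network with $r=\sup_xR_c(x)<\infty$. Let $\beta\geq2C_0r$ and $\eta\sim\Poi(\beta c)$. Then for every vertex $x$ and every finite set $A$,
\begin{gather*}
 \BE\big[\min(R_\eta(x),1)\big]\leq\frac{C_0}{\beta}R_c(x),\\
 \frac{\beta}{4C_0}\Capa_c(A)\leq\BE\big[\Capa_\eta(A)\big]\leq\beta\Capa_c(A).
\end{gather*}
In particular the cluster of $x$ is transient with probability at least $1-C_0r/\beta$. If $\sup_ec_e<\infty$, this last statement also holds for the simple graph underlying $\eta$.
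\end{thm}

In Example \ref{ex:lrp} we get, for every group and every kernel $J$, that long range percolation has a transient cluster for large $\beta$ if and only if the $J$-walk is transient.\\

\textbf{Structure of the paper.} Sect.~\ref{sec:trees} contains deterministic estimates on spanning trees and cutsets. In Sect.~\ref{sec:adding} we bound the Green function when random edges are added to a graph which is already connected. Sect.~\ref{sec:green} is the main step. There we split $\eta+\gamma$ into a connected part and a remainder which, given that part, still dominates a Poisson multigraph. Theorems \ref{thm:finite} and \ref{thm:infinite} follow. Theorem \ref{thm:plane} is proved in Sect.~\ref{sec:plane} and Theorem \ref{thm:clt} in Sect.~\ref{sec:clt}. Sect.~\ref{sec:questions} lists some open problems.

\section{Spanning Trees And Cutsets}\label{sec:trees}

Until the proof of Theorem \ref{thm:infinite}, the set $V$ is finite. We call a network $w$ \emph{normalized} if it is connected and $R_w(x)\leq1$ for all $x$.

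We use some standard facts, for which see \cite[Chapters 2 and 4]{LP}. Let $\tau(w)$ be the weighted number of spanning trees, and let $R_w(e)$ be the effective resistance between the endpoints of $e$. Effective resistance is a metric, so $R_w(e)\leq2$ for every pair $e$ in a normalized network. The Green function is decreasing in $w$. Identifying the endpoints of $e$ multiplies $\tau(w)$ by $R_w(e)$. Finally, if $e=xy$, $R=R_w(e)$ and $g=G_w(\delta_x-\delta_y)$, where $\delta_o=0$, then for $t\geq0$
\begin{equation}\label{eq:rankone}
\begin{aligned}
 \tau(w+t\ind_e)&=(1+tR)\,\tau(w),\\
 G_{w+t\ind_e}&=G_w-\Big(1-\frac1{1+tR}\Big)\frac{gg^T}{R}.
\end{aligned}
\end{equation}

Removing conductance from a normalized network can create large resistances. The first lemma shows that $\log\tau$ nevertheless drops at most linearly.

\begin{lem}\label{lem:det}
Let $w'$ and $u$ be networks such that $w=w'+u$ is normalized. Assume that $w'\geq N$ for some connected multigraph $N$ on $V$. Then $\tau(w)\leq e^{18|u|}\tau(w')$.
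\end{lem}

\begin{proof}
Write $R'(x,Z)$ for the resistance in $w'$ between $x$ and a set $Z$. Start with $Z_0=\{o\}$. Suppose that $R'(x,Z_{j-1})>4$ for some $x$. This function of $x$ vanishes at $o$ and changes by at most $1$ along an edge of $N$. So we may choose $x_j$ with
\[
 4<R'(x_j,Z_{j-1})\leq5,
\]
and we put $Z_j=Z_{j-1}\cup\{x_j\}$. The procedure ends with a set $Z=Z_k$ such that $R'(x,Z)\leq4$ for all $x$.

We claim that $k\leq4|u|$. Let $h_j$ equal $1$ at $x_j$, vanish on the rest of $Z$, and be $w'$-harmonic elsewhere. Let $\hat w$ be the network on $Z$ obtained from $w'$ by eliminating the other vertices (the Schur complement). Then $\CD_{w'}(h_j)=\sum_{y\in Z}\hat w_{x_jy}$. Elimination preserves effective resistances, and therefore
\[
 \sum_{y\in Z_{j-1}}\hat w_{x_jy}\leq\frac1{R'(x_j,Z_{j-1})}\leq\frac14 .
\]
Thus $|\hat w|\leq k/4$ and $\sum_j\CD_{w'}(h_j)\leq k/2$. Since $h_j\geq0$ and $\sum_jh_j\leq1$, we also have $\sum_j\CD_u(h_j)\leq2|u|$. On the other hand $\CD_w(h_j)\geq1$, because $w$ is normalized. Hence $k\leq k/2+2|u|$, which is the claim.

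Let $z$ consist of a unit edge from each $x_j$ to $o$, and add these edges to $w'$ in order. Just before the $j$th is added, the resistance from $x_j$ to $o$ is at most $5+1$. By \eqref{eq:rankone}, $\tau(w'+z)\leq7^k\tau(w')$. In $w'+z$ every vertex has resistance at most $5$ to $o$, so every pair has resistance at most $10$. Adding $u$ one pair at a time gives
\[
 \tau(w)\leq\tau(w'+z+u)\leq e^{10|u|}\,7^{4|u|}\,\tau(w')\leq e^{18|u|}\tau(w').\qedhere
\]
\end{proof}

A \emph{bond} of a connected multigraph $M$ is a nonempty set $A\subset V\setminus\{o\}$ such that both $A$ and $V\setminus A$ are connected in $M$. The next lemma is a form of the cutset bound of \cite{EST}, with a different proof.

\begin{lem}\label{lem:bonds}
If $M$ is a normalized multigraph, then for every $x$
\[
 \sum_{\text{bonds }A\ni x}e^{-18M(\partial A)}\leq1 .
\]
\end{lem}

\begin{proof}
Let $M_A$ be $M$ with all but one of the edges in $\partial A$ deleted. It is connected, and $\tau(M_A)$ counts the spanning forests of $M$ whose two components are $A$ and $V\setminus A$. Summing over $A\ni x$ counts the spanning trees of $M$ with $x$ and $o$ identified. So $\sum_{A\ni x}\tau(M_A)=R_M(x)\tau(M)\leq\tau(M)$. By Lemma \ref{lem:det}, $\tau(M_A)\geq e^{-18M(\partial A)}\tau(M)$.
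\end{proof}

To use this for small conductances we need a multigraph comparable to $c$. It comes from the following result of Marcus, Spielman and Srivastava, iterated as in \cite{NOU}.

\begin{thm}[{\cite[Corollary 1.5]{MSS}}]\label{thm:mss}
Let $v_1,\dots,v_n$ be vectors with $\sum_iv_iv_i^T=I$ and $\|v_i\|^2\leq\delta$. Then $\{1,\dots,n\}$ splits into two sets $S$, each satisfying $\sum_{i\in S}v_iv_i^T\leq(2^{-1/2}+\delta^{1/2})^2I$.
\end{thm}

\begin{lem}\label{lem:sparse}
There is a universal $\kappa\geq1$ such that for every normalized network $c$ there is a multigraph $H$ with $\CD_c\leq\CD_H\leq\kappa\CD_c$.
\end{lem}

\begin{proof}
Suppose that a multigraph $H$ satisfies $a\CD_c\leq\CD_H\leq b\CD_c$ with $a\geq100$. Apply Theorem \ref{thm:mss} to the vectors $G_H^{1/2}(\delta_x-\delta_y)$, one for each edge $xy$ of $H$ counted with multiplicity. Their squared norms are $R_H(xy)\leq2/a$. With $\ep=5/\sqrt a$, both parts have Dirichlet form at most $\frac{1+\ep}2\CD_H$, hence also at least $\frac{1-\ep}2\CD_H$. So either part satisfies our assumption with constants $a(1-\ep)/2$ and $b(1+\ep)/2$.

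Start from $H=\lceil ac\rceil$ with $a$ so large that $b=2a$ works, and repeat until $a<100$. Each step divides $a$ by a factor between $2$ and $4$, so at the end $a\geq25$. The values of $\ep$ which were used are at most $1/2$ and grow at least geometrically. Therefore $b/a=2\prod\frac{1+\ep}{1-\ep}$ is bounded by a universal constant.
\end{proof}

\section{Adding Random Edges To A Connected Graph}\label{sec:adding}

In this section we prove the following estimate. It holds uniformly over the connected graph $N$, as do the results of \cite{BT} on sprinkling in $\BZ^d$.

\begin{prop}\label{prop:adding}
Let $c$ be normalized, let $N$ be a connected multigraph on $V$, and let $\xi\sim\Poi(19c)$. Then $\BE[G_{N+\xi}]\leq G_{N+c}\leq G_c$.
\end{prop}

We will exchange the deterministic conductance $c$ for random edges in finitely many steps. The price of a step depends on the resistances at that time, so the order of the steps matters. The next lemma provides a good order. Its proof is the tight set argument from the theory of polymatroids \cite{Ed}. The idea of comparing with a product measure through successive ratios of determinants appears in \cite{LS}.

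\begin{lem}\label{lem:order}
Let $I$ be finite, $c\in[0,\infty)^I$ and $a\in\BR^I$. Let $\Psi$ be a continuous function on $\prod_e[0,c_e]$ such that
\[
 \Psi(c)-\Psi(c\ind_{F^c})\leq a(F),\quad\forall F\subset I .
\]
Then there is a finite sequence $c=c^0\geq c^1\geq\dots\geq c^n=0$, in which $c^{i-1}$ and $c^i$ agree outside one coordinate $e_i$, such that
\[
 \sum_{i:\,e_i=e}\big(\Psi(c^{i-1})-\Psi(c^i)\big)\leq a_e,\quad\forall e\in I .
\]
\end{lem}

\begin{proof}
We use induction on $|I|$, the case $|I|=1$ being clear. Fix $e\in I$. For $0\leq t\leq c_e$ put
\begin{gather*}
 c_t=c-t\ind_e,\qquad a_t=a-\big(\Psi(c)-\Psi(c_t)\big)\ind_e,\\
 s_t(F)=a_t(F)-\Psi(c_t)+\Psi(c_t\ind_{F^c}).
\end{gather*}
If $e\in F$, then $s_t(F)=s_0(F)\geq0$ for all $t$. Let $t$ be the largest value for which $s_t(F)\geq0$ for all $F$. Our first step goes from $c$ to $c_t$, and leaves the budget $a_t$.

If $t=c_e$, we finish by the induction hypothesis on $I\setminus\{e\}$. Otherwise, by continuity, $s_t(F)=0$ for some nonempty $F\not\ni e$. Apply the induction hypothesis to the coordinates in $F$, with the others frozen. This leads from $c_t$ to $c_t\ind_{F^c}$. For $F'\subset F^c$, the relations $s_t(F\cup F')\geq0=s_t(F)$ give
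\[
 \Psi(c_t\ind_{F^c})-\Psi(c_t\ind_{(F\cup F')^c})\leq a_t(F').
\]
So the induction hypothesis applies to the coordinates in $F^c$ as well.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:adding}]
Let $\Psi(u)=|u|+\log\tau(N+u)$. By Lemma \ref{lem:det}, the assumption of Lemma \ref{lem:order} holds with $a=19c$. Take the resulting sequence and write $c^{i-1}-c^i=t_i\ind_{e_i}$. By \eqref{eq:rankone},
\[
 \lambda_i:=\Psi(c^{i-1})-\Psi(c^i)=t_i+\log\big(1+t_iR_{N+c^i}(e_i)\big).
\]
Let $\nu_i$ be independent Poisson variables with means $\lambda_i$, and let
\[
 w_i=N+c^i+\sum_{j\leq i}\nu_j\ind_{e_j}.
\]
Then $w_0=N+c$, and $w_n$ is stochastically dominated by $N+\xi$. It is therefore enough to show that $G_{w_i}$ is a supermartingale.

Condition on $\nu_1,\dots,\nu_{i-1}$. Write $t=t_i$, $w=w_{i-1}-t\ind_{e_i}$ and $R=R_w(e_i)$. By \eqref{eq:rankone} we need to prove that
\[
 \BE\Big[\frac1{1+\nu_iR}\Big]\leq\frac1{1+tR}.
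\]
Since $w\geq N+c^i$, we have $\lambda_i\geq t+\log(1+tR)$. Thus $\nu_i$ dominates $\nu+B$, where $\nu$ is Poisson with mean $t$, and $B$ is an independent Bernoulli variable with $\BP(B=0)=1/(1+tR)$. The identity $t\,\BE[\phi(\nu+1)]=\BE[\nu\phi(\nu)]$ gives
\begin{align*}
 \BE\Big[\frac1{1+(\nu+B)R}\Big]
 &=\frac1{1+tR}\,\BE\Big[\frac1{1+\nu R}+\frac{tR}{1+(\nu+1)R}\Big]\\
 &=\frac1{1+tR}\,\BE\Big[\frac{1+\nu R}{1+\nu R}\Big]=\frac1{1+tR}.\qedhere
\end{align*}
\end{proof}

\section{The Green Function Estimate}\label{sec:green}

Here we prove Theorems \ref{thm:finite} and \ref{thm:infinite}. Replacing $(c,\beta)$ by $(rc,\beta/r)$ changes neither the law of $\eta+\gamma$ nor $G_c/\beta$. So we assume that $c$ is normalized and $\beta\geq C_0$. The constants are
\[
 K=88\kappa,\qquad C_0=8Ke^K,\qquad s=\tfrac18e^{-K}\beta,\qquad\beta_1=\beta-2s,\qquad z=\frac{2s}{\beta_1}.
\]
They satisfy $s\geq K\geq88$ and $2z\leq e^{-K}$.

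\subsection{Splitting off a connected graph}
$~$\\

Write $\eta=\eta_1+\eta_2+\eta_3$, with independent $\eta_1\sim\Poi(\beta_1c)$ and $\eta_2,\eta_3\sim\Poi(sc)$. Let $\Pi$ be the partition of $V$ into the clusters of $\eta_1$. Let $X=X(\Pi)$ be the set of pairs whose endpoints lie in different blocks of $\Pi$. Define
\[
 N=\eta_1+(\eta_2+\eta_3)\ind_X+\gamma,\qquad\zeta=\eta_3\ind_{X^c}.
\]
Then $N+\zeta\leq\eta+\gamma$. The multigraphs $N-\gamma$ and $\eta$ have the same clusters, so $N$ is connected.

Given $\Pi$, the multigraph $\zeta$ vanishes on $X$, so Proposition \ref{prop:adding} cannot be applied to it. We will condition only on $N$, which does not record where each of its edges came from. The partition is then still random, and we show that it is unlikely to separate any given pair.

Fix a value of $(N,\zeta)$ which has positive probability, and let $\mu$ be the conditional law of $\Pi$. Call a partition \emph{admissible} if its blocks are connected in $N$ and $\zeta$ has no edge between different blocks.

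\begin{lem}\label{lem:law}
The measure $\mu$ is supported on admissible partitions. If $\Pi$ and $\Pi'$ are admissible, $\Pi'$ is coarser than $\Pi$, and $Y=X(\Pi)\setminus X(\Pi')$, then
\[
 \mu(\Pi)\leq e^{-K(c+N)(Y)}\mu(\Pi').
\]
\end{lem}

\begin{proof}
Let $\lambda=(\eta_2+\eta_3)\ind_X$. The probability of a possible value of $(\eta_1,\lambda,\gamma,\zeta)$ is
\begin{multline}\label{eq:joint}
 e^{-\beta_1|c|}\prod_e\frac{(\beta_1c_e)^{\eta_{1,e}}}{\eta_{1,e}!}\;\cdot\;
 e^{-2sc(X)}\prod_e\frac{(2sc_e)^{\lambda_e}}{\lambda_e!}\\
 \cdot\;\frac{\prod_{e\in\gamma}c_e}{\tau(c/(N-\gamma))}\;\cdot\;
 e^{-sc(X^c)}\prod_e\frac{(sc_e)^{\zeta_e}}{\zeta_e!}.
\end{multline}
Given $N$, the pair $(\Pi,\gamma)$ determines $\eta_1=N\ind_{X^c}$ and $\lambda=N\ind_X-\gamma$. The possible pairs are those in which $\Pi$ is admissible and $\gamma$ is a set of bridges of $N$ contained in $X$. A bridge has multiplicity one, so $\eta_{1,e}!\,\lambda_e!=N_e!$ for every $e$. Dropping the factors which depend only on $(N,\zeta)$, we get
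\[
 \mu(\Pi)\propto e^{-sc(X)}z^{N(X)}W(X),\qquad W(X)=\sum_{\gamma}\frac{(2s)^{-|\gamma|}}{\tau(c/(N-\gamma))},
\]
where the sum is over sets of bridges contained in $X$.

Let $e\notin\gamma$ be a bridge. The network $c/(N-\gamma)$ is obtained from $c/(N-\gamma-e)$ by identifying the endpoints of $e$. This multiplies $\tau$ by a resistance which is at most $R_c(e)\leq2$. So the term of $\gamma\cup\{e\}$ is at most $1/s$ times the term of $\gamma$. Adding a bridge to $X$ therefore at most doubles $W$, and adding any other pair does not change it. Hence $\mu(\Pi)\leq e^{-sc(Y)}(2z)^{N(Y)}\mu(\Pi')$.
\end{proof}

\subsection{A Peierls argument}
$~$\\

Call the block of $\Pi$ which contains $o$ the \emph{ground block}.

\begin{lem}\label{lem:peierls}
For every vertex $x$ we have $\mu(x\text{ is not in the ground block})\leq\frac14$.
\end{lem}

Merging a single block into the ground block may gain very little, since most of its $c$-boundary may lead to other blocks. We will therefore collect blocks until at least half of the boundary seen so far is gained by merging them all.

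\begin{proof}
Let $H$ be given by Lemma \ref{lem:sparse}, and let $M=N+H$. This is a normalized multigraph. Fix an admissible $\Pi$ in which $x$ is outside the ground block.

\emph{Step 1: Hulls.} Let $B$ be a block other than the ground block. Its \emph{hull} is the complement of the $M$-component of $o$ in $V\setminus B$. The hull is a bond of $M$ and a union of blocks. Every edge of $M$ in its boundary has an endpoint in $B$.

Let $A_1,\dots,A_j$ be the hulls of distinct blocks $B_1,\dots,B_j$, and let $F_j=\bigcup_{i\leq j}\partial A_i$. An edge of $M$ lies in at most two of the sets $\partial A_i$. Moreover $F_j$ is the set of pairs separated by the partition which the $A_i$ generate. Summing $\CD_H\leq\kappa\CD_c$ over the indicators of its atoms gives $H(F_j)\leq\kappa c(F_j)$. Thus
\begin{equation}\label{eq:overlap}
 \sum_{i\leq j}M(\partial A_i)\leq2M(F_j)\leq2\kappa\,(c+N)(F_j).
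\end{equation}

\emph{Step 2: Exploration.} Choose, by a fixed rule, a spanning tree of the graph obtained from $N$ by contracting the blocks. Root it at the ground block, so that every other block has a parent. The parent of $B$ lies outside the hull of $B$.

We generate vertices $y_1=x,y_2,\dots$ in distinct nonground blocks $B_1,B_2,\dots$, with hulls $A_1,A_2,\dots$. Suppose that $y_1,\dots,y_j$ have been chosen. Let $U_j$ be the union of the nonground blocks other than $B_1,\dots,B_j$. Let $\pi_j$ be the law of a uniformly chosen endpoint of a pair drawn from $F_j$ with probability proportional to $c+N$. Note that $\pi_j$ depends on $\Pi$ only through $A_1,\dots,A_j$. We proceed as follows.
\begin{enumerate}
\item If the parent of $B_j$ lies in $U_j$, let $y_{j+1}$ be a vertex of the parent which is adjacent to $B_j$ in $N$, chosen by a fixed rule.
\item Otherwise, if $\pi_j(U_j)\geq\frac14$, draw $y_{j+1}$ from $\pi_j(\,\cdot\,|\,U_j)$.
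\item Otherwise stop, and put $k=j$.
\end{enumerate}
The \emph{record} of the exploration is $\rho=(y_1,A_1,\dots,y_k,A_k)$. Let $O(A)$ be the set of outer endpoints of the $M$-edges in $\partial A$. For every $\Pi$, the probability of producing a given record $\rho$ is at most
\[
 q(\rho)=\prod_{j<k}\big(4\pi_j(y_{j+1})+\ind_{O(A_j)}(y_{j+1})\big).
\]

\emph{Step 3: Merging.} Let $S=V\setminus U_k$, the union of the ground block and $B_1,\dots,B_k$. By rule (1), $S$ contains the parent of each $B_i$, so it is connected in $N$. Merging $S$ into one block gives an admissible partition $\Pi'$.

Since $\pi_k(U_k)<\frac14$, at least half of the $(c+N)$-weight of $F_k$ is carried by pairs with both endpoints in $S$. These pairs belong to $X(\Pi)\setminus X(\Pi')$. By Lemma \ref{lem:law}, \eqref{eq:overlap} and the choice $K=88\kappa$,
\begin{equation}\label{eq:gain}
 \mu(\Pi)\leq\mu(\Pi')\prod_{j\leq k}e^{-22M(\partial A_j)}.
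\end{equation}

The partition $\Pi$ can be recovered from $\Pi'$ and $\rho$. Indeed, $S$ is the ground block of $\Pi'$, and two vertices of $S$ are in the same block of $\Pi$ exactly when no $A_i$ separates them. To see this, note that the ground block of $\Pi$ is outside every hull. For $i\neq j$, follow an $M$-path from $o$ until it first meets $B_i\cup B_j$. If it meets $B_i$, say, then $B_i$ is outside $A_j$, so $A_j$ separates the two blocks.

\emph{Step 4: Summation.} For a fixed record the map $\Pi\mapsto\Pi'$ is injective. Averaging \eqref{eq:gain} over the exploration and summing over $\Pi$, we get
\[
 \mu(x\text{ is not in the ground block})\leq\sum_\rho q(\rho)\prod_{j\leq k}e^{-22M(\partial A_j)}.
\]
We sum over $A_k,y_k,A_{k-1},\dots$ in this order. The sum over $y_{j+1}$ contributes at most $4+M(\partial A_j)$. For $n\geq1$ we have $(4+n)e^{-22n}\leq e^{-2}e^{-18n}$. So by Lemma \ref{lem:bonds}, each sum over a bond $A_j\ni y_j$ contributes at most $e^{-2}$. The total is at most $\sum_{k\geq1}e^{-2k}<\frac14$.
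\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
By Lemma \ref{lem:peierls}, $\mu(e\notin X)\geq\frac12$ for every pair $e$ and every possible value of $(N,\zeta)$. By \eqref{eq:joint},
\[
 \frac{\BP(N,\zeta+\ind_e)}{\BP(N,\zeta)}=\frac{sc_e}{\zeta_e+1}\,\mu(e\notin X)\geq\frac{sc_e/2}{\zeta_e+1}.
\]
Thus, given $N$ and the other coordinates of $\zeta$, the law of $\zeta_e$ has a nondecreasing density with respect to the Poisson law of mean $sc_e/2$. It therefore dominates that law. Revealing the coordinates one at a time shows that, given $N$, the multigraph $\zeta$ dominates $\Poi(sc/2)$.

The network $\frac s{38}c$ is normalized, so Proposition \ref{prop:adding} yields
\[
 \BE[G_{\eta+\gamma}\,|\,N]\leq\BE[G_{N+\zeta}\,|\,N]\leq\frac{38}sG_c\leq\frac{C_0}\beta G_c .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
Exhaust $V$ by finite sets, and contract the complement of each to a ground vertex. The resulting networks are connected and have resistances to the ground at most $r$. The contracted sample is again Poisson. Along the exhaustion, resistances increase and capacities decrease to their values on $V$. The capacities are bounded by $\eta(\partial A)$, which is integrable. So it is enough to prove the inequalities in a finite network.

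By \eqref{eq:dangling}, $\min(R_\eta(x),1)\leq R_{\eta+\gamma}(x)$. This gives the first inequality, and also $\BP(x\in\CC)\geq\frac12$.

Let $\nu$ be the equilibrium measure of $A$ in $c$, normalized to have mass one, so that $\langle\nu,G_c\nu\rangle=1/\Capa_c(A)$. The variational formula for capacity, applied to $\nu\ind_\CC$, together with \eqref{eq:dangling} and the nonnegativity of the entries of $G_{\eta+\gamma}$, gives
\[
 \nu(\CC)^2\leq\Capa_\eta(A)\,\langle\nu,G_{\eta+\gamma}\nu\rangle .
\]
By the Cauchy--Schwarz inequality and Theorem \ref{thm:finite},
\[
 \frac14\leq\BE[\nu(\CC)]^2\leq\BE[\Capa_\eta(A)]\,\frac{C_0}{\beta\Capa_c(A)}.
\]
The upper bound on the capacity follows from $\BE[\CD_\eta(h)]=\beta\CD_c(h)$.

Finally let $\bar\eta$ be the simple graph underlying $\eta$. Then $\BE[\eta_e\,|\,\bar\eta]\leq(1+\beta c_e)\bar\eta_e$, and so
\[
 \BE[\Capa_\eta(\{x\})\,|\,\bar\eta]\leq(1+\beta\sup_ec_e)\Capa_{\bar\eta}(\{x\}).
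\]
Hence, almost surely, the cluster of $x$ is transient in $\bar\eta$ whenever it is transient in $\eta$.
\end{proof}

\section{Transience And Recurrence In Two Dimensions}\label{sec:plane}

We now prove Theorem \ref{thm:plane}. Distances in $\BZ^2$ are measured in the maximum norm, and $C$ denotes a constant which may change from line to line. Recall (see \cite{Sp}) that a connected translation invariant network $J$ on $\BZ^2$ satisfies
\begin{equation}\label{eq:fourier}
 R_J(0)=\frac1{(2\pi)^2}\int_{[-\pi,\pi]^2}\frac{d\theta}{\psi_J(\theta)},\qquad\psi_J(\theta)=\sum_xJ_{0x}\big(1-\cos(\theta\cdot x)\big).
\end{equation}

\subsection{Recurrence}
$~$\\

This half is an instance of the averaging argument mentioned in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:plane}(a)]
Let $J_{xy}=Q(xy\text{ is an edge of }\Gamma)$, and add unit conductances between nearest neighbors. For $0<|\theta|\leq1$ let $n=\lceil|\theta|^{-2}\rceil$. Since $P(f_{e_i}>n)\leq|\theta|^2\BE_P[f_{e_i}]$,
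\[
 \psi_J(\theta)\leq C\Big(|\theta|^2+|\theta|^2m(n)+\sum_iP(f_{e_i}>n)\Big)\leq C|\theta|^2\varphi(n).
\]
In polar coordinates, the substitution $u=|\theta|^{-2}$ shows that the integral in \eqref{eq:fourier} is at least a constant times $\int_1^\infty\frac{du}{u\varphi(\lceil u\rceil)}=\infty$. So there are finitely supported functions $h_j$ with $h_j(0)=1$ and $\BE_Q[\CD_\Gamma(h_j)]\leq\CD_J(h_j)\to0$. It follows that $\Capa_\Gamma(\{0\})=0$ almost surely on $\{0\in\CP\}$.
\end{proof}

\subsection{Transience}
$~$\\

Removing a segment from $\BZ^2$ creates a long edge of $\Gamma$. Parallel segments must be kept apart, so they cannot simply be placed independently. We first reserve a large family of separated positions, called slots, and then use Theorem \ref{thm:infinite} to select very few of them. For $k\geq1$ put
\[
 u_k=1000^k,\qquad v_k=u_k^5,\qquad\ell_k=u_k^8 .
\]
A horizontal \emph{segment of level $k$} starting at $x$ is the set $\{x+ie_1:0\leq i\leq\ell_k\}$.

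\begin{lem}\label{lem:slots}
There is a random family of horizontal segments, called slots, which is a factor of an i.i.d.\ field and has the following properties.
\begin{enumerate}
\item Any two slots are at distance more than $1000$.
\item For each $k$, every site is within distance $3v_k$ of the starting point of a slot of level $k$.
\item These starting points have density at most $3v_k^{-2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let
\[
 \Delta_k=[-v_k,v_k]^2\cup\big([-2\ell_k,2\ell_k]\times[-10u_k,10u_k]\big).
\]
Independently for each $k$, let $Z_k\subset\BZ^2$ be a maximal set whose nonzero differences avoid $\Delta_k$. We obtain it as a factor by the usual greedy rule. Give the sites i.i.d.\ uniform labels, and keep $y$ unless a kept site in $y+\Delta_k$ has a smaller label. This is well defined, since almost surely there is no infinite sequence with decreasing labels and increments in $\Delta_k$. The density of $Z_k$ is at most $v_k^{-2}$.

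Every site $x$ is within distance $2v_k$ of $Z_k$. Indeed, by maximality $I=\{x+je_2:0\leq j\leq v_k\}$ is covered by the sets $y+\Delta_k$, $y\in Z_k$. Since $Z_k$ is $v_k$-separated, at most $10\ell_k/v_k$ of the thin rectangles meet $I$. They cover at most $210u_k\ell_k/v_k<v_k$ sites of $I$. So one of the squares meets $I$.

For $y\in Z_k$, call the three segments of level $k$ starting at $y$, $y+3u_ke_2$ and $y+6u_ke_2$ \emph{candidates}. Distinct candidates of level $k$ are at distance more than $u_k$. Declare a candidate of level $k$ to be a slot if no slot of a higher level is within distance $u_k$ of it.

We check that this recursion terminates. For $j>k$, the expected number of candidates of level $j$ within distance $u_k$ of a fixed segment of level $k$ is at most $3u_j\ell_j/v_j^2=3/u_j$. These numbers sum to less than $\frac12$. The levels are independent, so the expected number of dependency chains of length $n$ from a fixed segment is at most $2^{-n}$. Hence almost surely there are only finitely many such chains.

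Slots of level at least $k$ are at mutual distance more than $u_k$, which gives (1). Property (3) is clear. For (2) we show that one of the three candidates of each $y\in Z_k$ is a slot. A slot which blocks one of them meets the rectangle $y+[-u_k,\ell_k+u_k]\times[-u_k,7u_k]$. It is longer than this rectangle, so it meets one of the two vertical sides. Each side has diameter $8u_k<u_{k+1}$, and thus meets at most one slot of level greater than $k$. Each such slot blocks at most one of the three candidates.
\end{proof}

\begin{prop}\label{prop:example}
Let $0\leq n_k\leq k^2$ and $\sigma_k=n_1+\dots+n_k$. There is a discrete point process in $\BZ^2$, which is a factor of an i.i.d.\ field, with the following properties.
\begin{enumerate}
\item Every gap larger than $2$ lies in one of the intervals $I_k=[\ell_k+2,\ell_k+4]$, and
\[
 C^{-1}n_k\ell_k^{-2}\leq P(f_{e_i}\in I_k)\leq Cn_k\ell_k^{-2},\quad\forall k\geq 1,\ i\in\{1,2\}.
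\]
\item If $\sum_k(1+\sigma_k)^{-1}<\infty$, then $\Gamma$ is almost surely connected and transient.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: The network of slots.} Take the horizontal slots of Lemma \ref{lem:slots}, and an independent family of vertical slots built in the same way. Put $t_k=n_k\ell_k^{-2}$. We define two networks on $\BZ^2$, both with unit conductances between nearest neighbors. In $c$, the endpoints of each slot of level $k$ are also joined by the conductance $t_kv_k^2\leq1$. In $J$, every pair $\{x,x+\ell_ke_i\}$ is also joined by the conductance $t_k$.

We claim that $\CD_J\leq C\CD_c$ with a deterministic constant. Join $x$ to $x+\ell_ke_i$ by a shortest lattice path to a starting point given by Lemma \ref{lem:slots}(2), then the slot, and then a shortest lattice path. The lattice paths have length at most $6v_k$. So $(h(x+\ell_ke_i)-h(x))^2$ is at most $3$ times the squared increment of $h$ over the slot, plus $18v_k$ times the sum of its squared increments over the lattice paths. For a given $k$, each slot and each lattice edge is used by at most $Cv_k^2$ pairs. The claim follows, because $\sum_kt_kv_k^3=\sum_kn_k/u_k<\infty$.

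For $\ell_{k+1}^{-1}<|\theta|\leq\ell_k^{-1}$ we have $\psi_J(\theta)\geq C^{-1}(1+\sigma_k)|\theta|^2$. Thus \eqref{eq:fourier} gives
\[
 \sup_xR_c(x)\leq CR_J(0)\leq C\Big(1+\sum_k\frac1{1+\sigma_k}\Big)=:r .
\]

\emph{Step 2: The point process.} Let $\beta=\max(1,2C_0r)$ if $r<\infty$, and $\beta=1$ otherwise. Declare each slot of level $k$ \emph{open}, independently, with probability $1-\exp(-\beta t_kv_k^2)$. Let $\CP$ be the complement of the union of the open slots. It is a factor of an i.i.d.\ field, hence ergodic under each coordinate shift.

A square of side at most $1000$ meets at most one horizontal and one vertical slot. So every site $x$ is within distance $1$ of a point $\iota(x)\in\CP$. For the same reason, each open slot of level $k$ lies in a parallel gap whose length is in $I_k$ and whose ends are within distance $2$ of the ends of the slot. All other gaps have length at most $2$. By Lemma \ref{lem:slots}, the density of open slots of level $k$ is comparable to $t_k$. This proves (1).

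\emph{Step 3: Transience.} Assume that $r<\infty$. Let $\Lambda$ be the lattice $\BZ^2$ with one extra edge between the ends of each open slot. Given the slots, $\Lambda$ dominates the simple graph underlying $\Poi(\beta c)$. By Theorem \ref{thm:infinite} it is transient with positive probability, and so almost surely by ergodicity.

To pass to $\Gamma$, we show that any $x,y\in\CP$ at distance at most $10$ are connected in $\Gamma$ inside $S=x+[-12,12]^2$. Call a row of $S$ clean if it meets no horizontal slot, and a column clean if it meets no vertical slot. At most one row and one column are not clean. A clean row and a clean column meet at a point of $\CP$, and points of $\CP$ on a common line are connected along it. So all points of $\CP\cap S$ on clean lines are connected inside $S$. If $x$ or $y$ is on no clean line, then the horizontal slot lies on one side of it. Its lattice neighbor on the other side is in $\CP$ and in a clean column.

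It follows that $\Gamma$ is connected. It also follows that for every edge $xy$ of $\Lambda$ the points $\iota(x)$ and $\iota(y)$ are joined by a path of bounded length in $\Gamma$, with each edge of $\Gamma$ used by a bounded number of these paths. Such a map carries a flow of finite energy to a flow of finite energy (see \cite[Theorem 2.17]{LP}). Thus $\Gamma$ is transient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}(b)]
Apply Proposition \ref{prop:example} with $\sigma_k=\min(\varphi(\ell_k),k^2)$. Since $\varphi$ is monotone and $\ell_k$ is a geometric sequence, $\sum_k1/\varphi(\ell_k)<\infty$. So the walk is transient. For $\ell_k\leq n<\ell_{k+1}$, part (1) gives $m(n)\leq C(1+\sigma_k)\leq C\varphi(n)$.
\end{proof}

\begin{rem}\label{rem:tails}
For $0<\ep\leq1$, the choice $n_k=(\log k)^{1+\ep}$ gives a transient walk with $P(f_e>n)=O(n^{-2}(\log\log n)^{1+\ep})$. The choice $n_k=\log k$ gives $m(n)=O(\log n\log\log n)$, so the walk is recurrent by Theorem \ref{thm:plane}(a). In this case $\ell_k^2P(f_e>\ell_k)\to\infty$. Hence the condition $\sum_{j\geq n}jP(f_e=j)=O(1/n)$ of \cite{BR} is not necessary for recurrence.
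\end{rem}

\section{Failure Of The Central Limit Theorem}\label{sec:clt}

The example is a limit of periodic sets. At each stage we insert rare long edges, arranged in staircases so that the walk can use them one after another.

\begin{proof}[Proof of Theorem \ref{thm:clt}]
\emph{Step 1: Construction.} Let $A_k=2dk^6$. We choose inductively a large integer $L=L_k$, and a prime $q=q_k$ which is larger than $L$ and than the earlier primes, with
\[
 \frac{L^2}{2A_k}\leq q\leq\frac{L^2}{A_k}.
\]
Let $U_k$ be independent and uniform in $\BZ/q_k\BZ$, and put
\[
 s_k(x)=U_k+x_1-L(x_2+\dots+x_d)\bmod q\ \in\{0,\dots,q-1\}.
\]
Let $\CP_0=\BZ^d$. Obtain $\CP_k$ from $\CP_{k-1}$ by inserting the sites with $s_k\in\{0,L\}$ and removing those with $0<s_k<L$.

A given site is affected at stage $k$ with probability at most $\delta_k=4A_k/L_k$. We require $\delta_k\leq2^{-k-1}$. Then $\CP_k$ converges site by site to a set $\CP$, and all these sets have density at least $\frac12$. Each coordinate shift adds a nonzero residue to every $U_k$. Since the primes are distinct, it acts transitively on $\prod_{j\leq k}\BZ/q_j\BZ$ and ergodically on the infinite product. So $\CP_k$ and $\CP$ are discrete point processes, and the gaps of $\CP_k$ are bounded by a constant $B_k$.

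\emph{Step 2: Moments.} Consider the gaps of $\CP_k$ which are not gaps of $\CP_{k-1}$. In direction $e_1$ these are gaps of length $L$, with density $1/q$, and gaps of length at most $B_{k-1}$. On a line in any other direction, the removed sites are at least $q/L-1$ apart. This exceeds $B_{k-1}$ for large $L$, so the new gaps there have length at most $2B_{k-1}$. In each direction the new gaps have density at most $2\delta_k$. Hence stage $k$ increases $\sum_i\BE[g(f_{e_i});0\in\CP_k]$ by at most
\[
 \frac{2A_k\,g(L)}{L^2}+2d\,\delta_k\max_{n\leq2B_{k-1}}g(n).
\]
We take $L_k$ so large that this is at most $2^{-k}$. By Fatou's lemma, $\BE_P[g(f_{e_i})]<\infty$ for the limiting process. Under $P$, the gaps $f_{-e_i}$ and $f_{e_i}$ have the same law.

\emph{Step 3: The diffusion constant at stage $k$.} Let $\Omega_k$ be the finite set of values of $(U_1,\dots,U_k)$ for which $0\in\CP_k$, with the uniform measure. Let $\vartheta_i$ be the permutation of $\Omega_k$ which moves the origin to the next point in direction $e_i$. It is a single cycle, so the environment seen from the walk is a finite irreducible reversible Markov chain. Therefore $X_n\cdot e_1/\sqrt n$ converges to a centered normal law, whose variance is given by the standard formula (see \cite{DFGW})
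\[
 \Sigma_k^2=\frac1d\min_{h:\Omega_k\to\BR}\ \sum_{i=1}^d\BE\Big[\big(\ind_{\{i=1\}}f_{e_1}+h\circ\vartheta_i-h\big)^2\Big].
\]
The map $\vartheta_1$ sends $\{U_k=0\}$ onto $\{U_k=L\}$ by a jump of length $L$, and $\vartheta_2$ sends $\{U_k=L\}$ back onto $\{U_k=0\}$. So, for every $h$, the mean of $f_{e_1}+h\circ\vartheta_1-h$ on the first set and the mean of $h\circ\vartheta_2-h$ on the second add up to $L$. Both sets have probability at least $1/q$. Hence
\[
 \Sigma_k^2\geq\frac{L^2}{2dq}\geq k^6 .
\]
We can thus choose $T_k\geq k$ so that, for the walk on $\CP_k$, the event $\{|X_{T_k}|\leq k\sqrt{T_k}\}$ has averaged probability at most $k^{-2}$.

\emph{Step 4: The limit.} The first $T_k$ steps of the walk on $\CP_k$ depend only on a deterministic finite box. Take the later $L_j$ so large that $\CP$ and $\CP_k$ agree in this box with probability at least $1-k^{-2}$. This imposes finitely many conditions on each $L_j$. Since $Q(0\in\CP)\geq\frac12$,
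\[
 \BE_P\Big[P_\CP\big(|X_{T_k}|\leq k\sqrt{T_k}\big)\Big]\leq4k^{-2}.
\]
These bounds are summable, so the quenched probabilities tend to zero almost surely.
\end{proof}

\section{Some Conjectures And Questions}\label{sec:questions}

Theorem \ref{thm:infinite} requires $\beta$ to be large, and our proof says nothing near the critical point. The results of \cite{Be} and \cite{DERST} suggest the following.

\begin{conj}
In Example \ref{ex:lrp}, if the $J$-walk is transient, then the infinite clusters are transient for every $\beta>\beta_c$.
\end{conj}

The constant $C_0$ produced by the proof is very large, mainly because of Lemma \ref{lem:peierls}.

\begin{ques}
What is the infimum of the constants $C$ such that $\beta>Cr$ gives a transient cluster in every infinite network?
\end{ques}

The transient point processes of Sect.~\ref{sec:plane} are built to imitate the long range network $J$. We compared only their resistances with those of $J$.

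\begin{ques}
For $n_k=k^a$ with $0<a\leq2$, does $X_n/\sqrt{n(\log n)^{1+a}}$ converge to a nondegenerate normal law?
\end{ques}

\end{document}
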